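\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\oK}{\overline K}

\title{Quenched first intersection of two renewal processes:\\
a sharp threshold and the supercritical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\tau$ and $\sigma$ be independent renewal processes with tail exponents
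$\alpha,\beta\in(0,1)$, and let $Q_n$ be the conditional probability, given
$\tau$, that they have no common point in $[1,n]$. We show that $Q_n/\EE Q_n$
has a positive limit if and only if an explicit series converges. The series
can diverge on the critical line $\alpha+\beta=1$, which disproves a conjecture
of Chen and Wei. In that case $Q_n$ is asymptotically lognormal, with explicit
constants. If $\alpha+\beta>1$, then $Q_n=n^{-\theta+o(1)}$ almost surely, where
$\theta$ depends only on $(\alpha,\beta)$ and is strictly larger than the
annealed exponent. We also prove a central limit theorem in this regime and
expand $\theta$ to second order at the critical line.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our subject is the chance that one renewal process misses a fixed realization
of another. We begin with the classical, averaged, form of the question. Let
$\tau$ and $\sigma$ be independent renewal processes on the nonnegative
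integers, both containing $0$, whose inter-arrival laws have regularly varying
tails with exponents $\alpha,\beta\in(0,1)$. The intersection
$\rho=\tau\cap\sigma$ is again a renewal process. If $\rho_1$ is its first
positive point, then the \emph{annealed} tail
\[
q_n=\PP(\rho_1>n)
\]
is governed by the sign of $\vep=\alpha+\beta-1$. It has a positive limit if
$\vep<0$, it is slowly varying if $\vep=0$, and it is regularly varying with
exponent $-\vep$ if $\vep>0$. See \cite{AB16} for these and finer results.

Suppose now that $\tau$ is frozen and viewed as a set of traps for $\sigma$. The
relevant quantities are then the \emph{quenched} tail and its normalized version,
\begin{equation}\label{e:QZ}
Q_n=\PP(\rho_1>n\mid\tau),\qquad Z_n=Q_n/q_n .
\end{equation}
A renewal set plays this role of a random environment in the pinning models of
\cite{AB18,CCP19}. Once $\tau$ is fixed there is no renewal equation to work
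with, and much less is known. If $\rho$ is finite, then $Z_n$ converges by
monotonicity. Chen and Wei \cite{CW26} recently treated the critical case
$\vep=0$ with $\rho$ infinite. They proved that $Z_n$ converges a.s.\ and in
$L^1$ to a positive limit, provided that the slowly varying parts of the two
laws satisfy a growth restriction, their Condition A. Two questions remained.
They conjectured that Condition A can be removed \cite[Remark 1.1(ii)]{CW26}.
The supercritical case $\vep>0$ is not covered there; it is announced as work in
progress, and we know of no result on it.

We answer both questions, under the assumptions on the inter-arrival laws made
in \cite{CW26}. Write $u(n)=\PP(n\in\rho)$ and $U(n)=\sum_{k=0}^nu(k)$. For all
$\alpha$ and $\beta$, the ratio $Z_n$ has a positive limit if and only if
\begin{equation}\label{e:criterion}
\sum_{n\geq1}n\Bigl(\frac{u(n)}{U(n)}\Bigr)^2<\infty ,
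\end{equation}
and otherwise $Z_n\to0$ a.s. For $\vep>0$ we show that
$Q_n=n^{-\theta+o(1)}$ a.s.\ with a universal exponent $\theta\in(\vep,\beta)$,
and that $\log Q_n$ has Gaussian fluctuations of order $\sqrt{\log n}$. We have
no closed formula for $\theta$, but we prove that
\[
\theta=\vep+\bigl(\Psi(1)-\Psi(\alpha)\bigr)\vep^2+o(\vep^2)
\quad\text{as }\vep\downarrow0,
\]
where $\Psi$ is the digamma function. Strict inequalities between quenched and
annealed exponents are known for Brownian intersections \cite{La98} and for
Brownian motion above a random wall \cite{MM18}.

The less expected outcome is that the series in \eqref{e:criterion} can diverge
when $\vep=0$, so the conjecture is false. The threshold is not the one between
finite and infinite $\rho$. It lies inside the range where $\rho$ is infinite,
at slowly varying factors of the order $\exp(-\sqrt{\log n})$. Informally, the
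traps in $(n,2n]$ change $\log Q_n$ by a random amount of order $nu(n)/U(n)$,
different scales are almost independent, and \eqref{e:criterion} says that the
variances are summable.

Section \ref{sec:prelim} collects facts on renewal processes and regenerative
sets, including a mixing property on the logarithmic scale. In Section
\ref{sec:model} we state our assumption, give two examples, and describe how the
probability of missing a set depends on that set. The limit theorems are stated
and proved in Section \ref{sec:limit}. Two auxiliary proofs are deferred to
Appendices \ref{app:mix} and \ref{app:traps}.

Our notational conventions are these.
\begin{itemize}
\item[(a)] $C$ and $c$ are positive constants that depend only on the two
inter-arrival laws and may change from line to line. Any further dependence is
shown by a subscript. The same applies to $O(\cdot)$, which always denotes a
deterministic bound on the ratio.
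\item[(b)] $a_n\sim b_n$ means $a_n/b_n\to1$, and $a_n\asymp b_n$ means
$cb_n\leq a_n\leq Cb_n$.
\item[(c)] $\mathrm{RV}_\gamma$ is the class of regularly varying sequences with
exponent $\gamma$. We use the uniform convergence theorem, Potter's bounds and
Karamata's theorems freely; see \cite{BGT87}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Renewal processes with regularly varying masses}

We identify a renewal process $\eta=\{0=\eta_0<\eta_1<\cdots\}$ with its range,
and put
\[
K_\eta(n)=\PP(\eta_1=n),\qquad \oK_\eta(x)=\PP(\eta_1>x),\qquad
u_\eta(n)=\PP(n\in\eta).
\]
We say that $\eta$ is \emph{regular of index} $\gamma\in(0,1)$ if
$K_\eta(n)>0$ for every $n\geq1$ and $K_\eta\in\mathrm{RV}_{-1-\gamma}$. In that
case $\oK_\eta(n)\sim nK_\eta(n)/\gamma$, and the strong renewal theorem
\cite[Theorem B]{Do97} states that
\begin{equation}\label{e:srt}
u_\eta(n)\sim\frac{\sin\pi\gamma}{\pi}\,\frac1{n\oK_\eta(n)}
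\in\mathrm{RV}_{\gamma-1}.
\end{equation}
It follows that
\begin{equation}\label{e:ufacts}
\sum_{k=0}^nu_\eta(k)\asymp nu_\eta(n)\asymp\frac1{\oK_\eta(n)},\qquad
\min_{0\leq k\leq n}u_\eta(k)\asymp u_\eta(n).
\end{equation}

The next result says that a regular renewal process is $\psi$-mixing, at a
geometric rate, on the logarithmic scale. We will apply it both to the traps and
to the process that avoids them. The proof is in Appendix \ref{app:mix}.

\begin{theorem}\label{t:mix}
Let $\eta$ be regular. There are $C,c_0>0$ such that for all integers $j$ and
$m\geq1$, and every nonnegative integrable function $f$ of
$\eta\cap(2^{j+m},\infty)$,
\[
\bigl|\EE\bigl(f\mid\eta\cap[0,2^j]\bigr)-\EE f\bigr|\leq C2^{-c_0m}\,\EE f .
\]
In particular, $\EE(f\mid\eta\cap[0,2^j])\leq C\,\EE f$.
\end{theorem}

\subsection{Stable regenerative sets}

For $\gamma\in(0,1)$ let $\cR_\gamma$ be the closed range of a $\gamma$-stable
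subordinator started at $0$. If $\eta$ is a renewal process with
$\oK_\eta\in\mathrm{RV}_{-\gamma}$, then $\eta/n$ converges weakly to
$\cR_\gamma$ in the Fell topology on the closed subsets of $[0,\infty)$; see
\cite{FFM85} and \cite[Appendix A.5]{Gi07}. By the Dynkin--Lamperti theorem
\cite[Section 8.6]{BGT87}, for $T>1$,
\begin{equation}\label{e:DL}
\PP\bigl(\eta\cap(n,Tn]=\emptyset\bigr)\to
p_\gamma(T):=\PP\bigl(\cR_\gamma\cap[1,T]=\emptyset\bigr).
\end{equation}
Here $p_\gamma(T)>0$, and $p_\gamma(T)\to0$ as $T\to\infty$.

If $\cR_\alpha$ and $\cR_\beta$ are independent and $\alpha+\beta>1$, then
$\cR_\alpha\cap\cR_\beta$ has the law of $\cR_{\alpha+\beta-1}$; see
\cite{Ha77,Be99}. For such a pair we define
\begin{equation}\label{e:W}
W_T=\PP\bigl(\cR_\alpha\cap\cR_\beta\cap[1,T]=\emptyset\bigm|\cR_\alpha\bigr),
\qquad T>1 .
\end{equation}

\section{A renewal process among renewal traps}\label{sec:model}

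The following assumption is in force from now on.

\begin{assumption}\label{a:main}
The renewal processes $\tau$ and $\sigma$ are independent and regular, of
indices $\alpha\in(0,1)$ and $\beta\in(0,1)$ respectively.
\end{assumption}

We keep the notation of Section \ref{sec:intro}. By \eqref{e:srt},
$u=u_\tau u_\sigma\in\mathrm{RV}_{\vep-1}$. The identity
$\sum_{k=0}^nu(k)q_{n-k}=1$ and Karamata's Tauberian theorem give
\begin{equation}\label{e:annealed}
q_n\sim1/U(n)\in\mathrm{RV}_0\ \text{ if }\vep\leq0,\qquad
q_n\in\mathrm{RV}_{-\vep}\ \text{ if }\vep>0 .
\end{equation}
Define
\begin{equation}\label{e:gV}
g(n)=\frac{nu(n)}{U(n)},\qquad V_n=\sum_{k=1}^n\frac{g(k)^2}{k},\qquad
g_j=g(2^j),\qquad S_N=\sum_{j=0}^Ng_j^2 .
\end{equation}
Thus \eqref{e:criterion} reads $V_\infty<\infty$. We have
$g\in\mathrm{RV}_{\min(\vep,0)}$ and $g(n)\to\max(\vep,0)$. Hence $V_\infty$ is
finite if $\vep<0$, while $V_n\sim\vep^2\log n$ if $\vep>0$. Moreover,
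$V_\infty$ and $S_\infty$ are finite or infinite together, and if they are
infinite, then
\begin{equation}\label{e:VS}
V_n\sim S_N\log2\quad\text{for }N=\lfloor\log_2n\rfloor .
\end{equation}

Both alternatives occur when $\vep=0$. In that case
$L(n)=n\oK_\tau(n)\oK_\sigma(n)$ is slowly varying, and
$u(n)\sim C/(nL(n))$.

\begin{example}[logarithmic factors]
If $L(n)\sim c(\log n)^b$ for some real $b$, then $g(n)\leq C/\log n$ for
$n\geq2$, and $V_\infty<\infty$.
\end{example}

\begin{example}[faster decaying factors]\label{ex:fast}
Let $L(n)\sim c\exp(-(\log n)^a)$ with $0<a<1$. Then
$U(n)\sim Ca^{-1}(\log n)^{1-a}\exp((\log n)^a)$, so $\rho$ is infinite and
$g(n)\sim a(\log n)^{a-1}$. Therefore $V_\infty<\infty$ if $a<1/2$, whereas
\[
V_n\sim\tfrac14\log\log n\ \text{ if }a=\tfrac12,\qquad
V_n\sim\frac{a^2}{2a-1}(\log n)^{2a-1}\ \text{ if }a>\tfrac12 .
\]
\end{example}

For a finite set $A$ of positive integers, let
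\[
h(A)=\PP(\sigma\cap A\neq\emptyset),\qquad \Phi(A)=-\log\bigl(1-h(A)\bigr).
\]
Both functions are nondecreasing in $A$, and $Q_n=e^{-\Phi(\tau\cap[1,n])}$. We
split the positive integers into the blocks $I_j=(2^{j-1},2^j]$, $j\geq0$. For
integers $i,k\geq-1$ and $j\geq0$ we write
\[
\tau(i,k]=\tau\cap(2^i,2^k],\qquad Y_{i,k}=\Phi\bigl(\tau(i,k]\bigr),\qquad
h_j=h(\tau\cap I_j).
\]
Let $\cF_i$ be the $\sigma$-field generated by $\tau\cap[0,2^i]$, so that
$\cF_{-1}$ is trivial. We fix $c_0>0$ for which Theorem \ref{t:mix} holds for
both $\tau$ and $\sigma$.

Parts (i) and (ii) of the next proposition concern arbitrary deterministic sets
of traps. The proposition is proved in Appendix \ref{app:traps}.

\begin{proposition}\label{p:traps}
\begin{itemize}
\item[(i)] For every finite set $A$ and every $j\geq0$,
\[
0\leq\Phi(A)-\Phi(A\setminus I_j)\leq Ch(A\cap I_j).
\]
\item[(ii)] There is $m_0$ such that, for $m\geq m_0$, $-1\leq i<k$, and finite
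sets $A\subset[1,2^i]$, $B\subset(2^{i+m},2^{k-m}]$, $A'\subset(2^k,\infty)$,
\[
\bigl|\Phi(A\cup B\cup A')-\Phi(A\cup A')-\Phi(B)\bigr|\leq C2^{-c_0m}h(B).
\]
\item[(iii)] For $j\geq0$ and $p=1,2,3$,
$\ \EE(h_j^p\mid\cF_{j-1})\leq Cg_j^p$.
\end{itemize}
\end{proposition}

Remove the $m_0$ blocks that follow $2^k$ by means of (i), and then apply (ii)
with $A'=\emptyset$. Since $h\leq1$, this gives
\begin{equation}\label{e:additive}
|Y_{i,l}-Y_{i,k}-Y_{k,l}|\leq C,\qquad 0\leq Y_{i,k}\leq C(k-i),\qquad
-1\leq i\leq k\leq l .
\end{equation}

\section{Quenched limit theorems}\label{sec:limit}

The first theorem decides when the quenched and annealed tails are of the same
order.

\begin{theorem}\label{t:threshold}
If $V_\infty<\infty$, then $Z_n$ converges a.s.\ and in every $L^p$,
$p<\infty$, to a random variable $Z>0$ with $\EE Z=1$ and
$\EE Z^\lambda<\infty$ for all real $\lambda$. If $V_\infty=\infty$, then
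$Z_n\to0$ a.s.
\end{theorem}

The next two theorems describe the second alternative. Let
\begin{equation}\label{e:kappa}
\kappa=2\int_0^1\frac{(1-x)^{\alpha-1}-1}{x}\,dx
=2\bigl(\Psi(1)-\Psi(\alpha)\bigr)\in(0,\infty).
\end{equation}

\begin{theorem}\label{t:critical}
Let $\alpha+\beta=1$ and $V_\infty=\infty$. Then, as $n\to\infty$,
\[
\frac{\log Z_n}{V_n}\to-\frac\kappa2\ \text{ a.s.},\qquad
\frac{\log Z_n-\EE\log Z_n}{\sqrt{\kappa V_n}}\Rightarrow\mathcal N(0,1).
\]
Moreover, for every real $\lambda$,
\[
\frac{\EE\log Z_n}{V_n}\to-\frac\kappa2,\qquad
\frac{\Var\log Z_n}{V_n}\to\kappa,\qquad
\frac{\log\EE Z_n^\lambda}{V_n}\to\frac{\kappa\lambda(\lambda-1)}2 .
\]
\end{theorem}

\begin{theorem}\label{t:super}
Let $\alpha+\beta>1$. As $T\to\infty$ along the powers of $2$, the limits
\[
\theta=-\lim\frac{\EE\log W_T}{\log T},\qquad
s^2=\lim\frac{\Var\log W_T}{\log T},\qquad
\xi(\lambda)=-\lim\frac{\log\EE W_T^\lambda}{\log T},\quad\lambda\in\mathbb R,
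\]
exist and are finite. They depend on the two laws only through $(\alpha,\beta)$,
and
\begin{equation}\label{e:strict}
\alpha+\beta-1<\theta<\beta,\qquad s^2>0 .
\end{equation}
As $n\to\infty$,
\[
\frac{\log Q_n}{\log n}\to-\theta\ \text{ a.s.},\qquad
\frac{\log Q_n-\EE\log Q_n}{\sqrt{s^2\log n}}\Rightarrow\mathcal N(0,1),
\]
\[
\frac{\EE\log Q_n}{\log n}\to-\theta,\qquad
\frac{\Var\log Q_n}{\log n}\to s^2,\qquad
\frac{\log\EE Q_n^\lambda}{\log n}\to-\xi(\lambda).
\]
\end{theorem}

The explicit constant of Theorem \ref{t:critical} determines the exponents near
the critical line.

\begin{theorem}\label{t:expansion}
Fix $\alpha\in(0,1)$ and $\lambda\in\mathbb R$, and let $\beta=1-\alpha+\vep$.
As $\vep\downarrow0$,
\[
\theta=\vep+\frac\kappa2\vep^2+o(\vep^2),\qquad s^2\sim\kappa\vep^2,\qquad
\xi(\lambda)=\lambda\vep-\frac{\kappa\lambda(\lambda-1)}2\vep^2+o(\vep^2).
\]
\end{theorem}

\begin{remark}
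Condition A of \cite{CW26} requires $nu(n)\leq C\Lambda(U(n))$ for large $n$,
where $\Lambda$ is a nondecreasing doubling function that satisfies
$\int^\infty\Lambda(t)t^{-2}\,dt<\infty$. Then
$g(n)^2/n\leq Cu(n)\Lambda(U(n))/U(n)^2$, which is summable. So Theorem
\ref{t:threshold} contains the convergence theorem of \cite{CW26}. Example
\ref{ex:fast} with $a\geq1/2$ shows that Condition A cannot simply be dropped.
For instance, if $\alpha=\beta=a=1/2$, then $\kappa=4\log2$ and
\[
Z_n=(\log n)^{-(\log2)/2+o(1)}\quad\text{a.s.}
\]
\end{remark}

The rest of the section is devoted to the proofs. We first reduce the theorems
to three propositions. Put
\[
\Phi_N=Y_{-1,N}=-\log Q_{2^N},\qquad X_N=\Phi_N-\EE\Phi_N .
\]
By Proposition \ref{p:traps}(i),
\begin{equation}\label{e:dyadic}
0\leq-\log Q_n-\Phi_N\leq Ch_{N+1}\leq C,\qquad 2^N\leq n\leq2^{N+1}.
\end{equation}
We expose the traps one block at a time, in the spirit of the martingale method
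of \cite{Ke93}. For $0\leq j\leq N$ let
\[
\Delta_{j,N}=\EE(X_N\mid\cF_j)-\EE(X_N\mid\cF_{j-1}).
\]

\begin{proposition}\label{p:mart}
\begin{itemize}
\item[(i)] $|\Delta_{j,N}|\leq C(h_j+g_j)$. Consequently,
$|\Delta_{j,N}|\leq C$ and $\EE(|\Delta_{j,N}|^p\mid\cF_{j-1})\leq Cg_j^p$ for
$p=2,3$.
\item[(ii)] There is a bounded deterministic sequence $(r_j)$ such that
$|\EE(X_N\mid\cF_j)-X_j|\leq r_j$ for all $0\leq j\leq N$. If $\vep\leq0$, then
$r_j\to0$.
\end{itemize}
\end{proposition}

The second proposition identifies the contribution of a fixed number of distant
blocks.

\begin{proposition}\label{p:block}
Let $\vep\geq0$ and $M\geq1$. The limit
$v(M)=\lim_{i\to\infty}g_i^{-2}\Var Y_{i,i+M}$ exists. More precisely:
\begin{itemize}
\item[(i)] If $\vep=0$, then
\[
v(M)=2\int_1^{2^M}\frac{dt}t\int_{1/t}^1\frac{(1-x)^{\alpha-1}-1}x\,dx .
\]
\item[(ii)] If $\vep>0$, then the uniformly bounded variables $Y_{i,i+M}$
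converge in law to $-\log W_{2^M}$ as $i\to\infty$, and
$v(M)=\vep^{-2}\Var\log W_{2^M}$.
\end{itemize}
\end{proposition}

The third proposition adds up these contributions.

\begin{proposition}\label{p:fluct}
Let $V_\infty=\infty$. Then $v=\lim_{M\to\infty}v(M)/M$ exists and is finite,
and as $N\to\infty$,
\[
\frac{\Var X_N}{S_N}\to v,\qquad \frac{X_N}{\sqrt{S_N}}\Rightarrow\mathcal N(0,v),
\qquad\frac{X_N}{S_N}\to0\ \text{ a.s.}
\]
Furthermore, the function
\[
e(\lambda)=\limsup_{N\to\infty}
\Bigl|\frac{\log\EE e^{\lambda X_N}}{S_N}-\frac{v\lambda^2}2\Bigr|
\]
vanishes identically if $\vep=0$, and is $o(\lambda^2)$ as $\lambda\to0$ if
$\vep>0$.
\end{proposition}

We now derive the theorems, and prove the propositions afterwards.

\begin{proof}[Proof of Theorem \ref{t:threshold}]
If $V_\infty=\infty$, then $\vep\geq0$, and the claim follows from Theorems
\ref{t:critical} and \ref{t:super} together with \eqref{e:annealed}.

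Let $V_\infty<\infty$, so that $\vep\leq0$. By Proposition \ref{p:mart} and
Doob's inequality, for $J\leq N$,
\[
\Bigl\|\max_{J\leq j\leq N}|X_j-X_J|\Bigr\|_2
\leq2\sup_{j\geq J}r_j+C\Bigl(\sum_{j>J}g_j^2\Bigr)^{1/2}.
\]
The right side does not depend on $N$ and tends to $0$ as $J\to\infty$. Hence
$X_N$ converges a.s.\ to a finite limit $X$. Proposition \ref{p:mart}(i) also
gives $\EE(e^{\lambda\Delta_{j,N}}\mid\cF_{j-1})\leq\exp(C_\lambda g_j^2)$, so
\begin{equation}\label{e:expmom}
\sup_N\EE e^{\lambda X_N}<\infty\quad\text{for every real }\lambda .
\end{equation}

For $N=\lfloor\log_2n\rfloor$ put $\delta_n=-\log Q_n-\Phi_N$. Since
$\sum_j\EE h_j^2<\infty$, \eqref{e:dyadic} shows that $\delta_n$ is bounded and
tends to $0$ a.s. As $\EE Z_n=1$, we have
\[
Z_n=e^{-X_N-\delta_n}\big/\EE e^{-X_N-\delta_n}.
\]
By \eqref{e:expmom}, this converges a.s.\ and in every $L^p$ to
$Z=e^{-X}/\EE e^{-X}$, and $Z$ has finite moments of all real orders.
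\end{proof}

\begin{proof}[Proof of Theorem \ref{t:critical}]
Let $N=\lfloor\log_2n\rfloor$. Proposition \ref{p:block}(i) gives
$v=\kappa\log2$, so $vS_N\sim\kappa V_n$ by \eqref{e:VS}. By \eqref{e:dyadic},
\[
\log Z_n=-X_N-\log\EE e^{-X_N}+O(1).
\]
Proposition \ref{p:fluct} gives
$\log\EE e^{\lambda X_N}=(\kappa\lambda^2/2+o(1))V_n$ for every $\lambda$. All
the claims now follow from that proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:super}]
Fix $M$. By \eqref{e:additive},
\begin{equation}\label{e:sumblocks}
\Phi_N=\sum_{0\leq b<\lfloor N/M\rfloor}Y_{bM,(b+1)M}+O(N/M+M).
\end{equation}
By Proposition \ref{p:block}(ii), the upper and lower limits of $\EE\Phi_N/N$
are both within $C/M$ of $-M^{-1}\EE\log W_{2^M}$. Letting $M\to\infty$ shows
that the limit $\theta$ exists and that $\EE\Phi_N/N\to\theta\log2$.

Next choose $m_1$ so that the factor $C2^{-c_0m_1}$ in Theorem \ref{t:mix} is at
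most $1/2$, and let $M>m_1$. Replacing $Y_{bM,(b+1)M}$ by $Y_{bM+m_1,(b+1)M}$
changes it by $O(1)$. After this replacement, Theorem \ref{t:mix} allows us to
factor the expectation of a product over $b$, at the price of a factor between
$1/2$ and $3/2$ for each $b$. Therefore
\[
\log\EE e^{-\lambda\Phi_N}=\sum_{0\leq b<\lfloor N/M\rfloor}
\log\EE e^{-\lambda Y_{bM,(b+1)M}}+O\bigl((1+|\lambda|)(N/M+M)\bigr).
\]
As before, the limit $\xi(\lambda)$ exists and
$N^{-1}\log\EE e^{-\lambda\Phi_N}\to-\xi(\lambda)\log2$. The function $\xi$ is
concave by H\"older's inequality. Also $\xi(0)=0$, and $\xi(1)=\vep$ by
\eqref{e:annealed}.

Here $S_N\sim\vep^2N$. By Propositions \ref{p:block}(ii) and \ref{p:fluct}, the
limit $s^2$ exists and equals $v\vep^2/\log2$. Hence $vS_N/\log2^N\to s^2$, and
\begin{equation}\label{e:xi0}
\xi(\lambda)=\theta\lambda-s^2\lambda^2/2+o(\lambda^2),\qquad\lambda\to0 .
\end{equation}
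In view of Proposition \ref{p:fluct} and \eqref{e:dyadic}, only
\eqref{e:strict} remains to be proved.

For $0\leq i<k\leq N$, Proposition \ref{p:mart}(ii) and \eqref{e:additive} give
\[
D:=\EE(X_N\mid\cF_k)-\EE(X_N\mid\cF_i)\leq Y_{i,k}-\EE Y_{i,k}+C_1,
\]
with $C_1$ independent of $i,k,N$. By Jensen's inequality,
\[
-\EE Y_{i,k}\leq\log\PP\bigl(\rho\cap(2^i,2^k]=\emptyset\bigr).
\]
Fix $M$ with $C_1+\log p_\vep(2^M)<-1$, and take $k=i+M$. By \eqref{e:DL}
applied to $\rho$, for all large $i$ we have $D\leq-1$ on the event
$\{\tau(i,k]=\emptyset\}$. By \eqref{e:DL} applied to $\tau$, this event has
probability at least $p_\alpha(2^M)/2$ for large $i$. Summing $\EE D^2$ over
$i=bM$ gives $\liminf_NN^{-1}\Var X_N>0$. Thus $s^2>0$.

By concavity and \eqref{e:xi0}, for small $\lambda>0$,
\[
\vep=\xi(1)\leq\xi(\lambda)/\lambda<\theta .
\]
Finally, $Q_n\geq\oK_\sigma(n)$, so $\xi(\lambda)/\lambda\leq\beta$ for
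$\lambda<0$. By \eqref{e:xi0}, $\xi(\lambda)/\lambda>\theta$ for negative
$\lambda$ close to $0$. Hence $\theta<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:expansion}]
Let $(\vep_k)$ be any sequence in $(0,\alpha)$ that tends to $0$. Write
$\theta_k,s_k^2,\xi_k$ for the exponents of the pair
$(\alpha,1-\alpha+\vep_k)$. We fix a regular $\tau$ of index $\alpha$ and
construct one critical $\sigma$ that imitates the $k$-th supercritical model over
a long range of scales.

Given integers $1=t_1<t_2<\cdots$, let $f=\vep_k$ on $[t_k,t_{k+1})$, and let
$K_\sigma(n)$ be proportional to
\[
\omega(n)=n^{\alpha-2}\exp\Bigl(-\int_1^n\frac{f(t)}t\,dt\Bigr).
\]
Since $f(t)\to0$, the process $\sigma$ is regular of index $1-\alpha$. Let
$\sigma^{(k)}$ be defined in the same way, but with $f$ changed to $\vep_k$ on
all of $[t_k,\infty)$. It is regular of index $1-\alpha+\vep_k$, and its law
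depends only on $t_1,\ldots,t_k$.

We choose the $t_k$ inductively. Given $t_1,\ldots,t_k$, apply Theorem
\ref{t:super} to $(\tau,\sigma^{(k)})$. It provides $n_k\geq t_k$ with
$\vep_k^2\log n_k\geq k$ such that, at $n=n_k$, each coordinate of
\begin{equation}\label{e:vector}
\frac1{\log n}\bigl(\EE\log Q_n,\ \Var\log Q_n,\ \log\EE Q_n^\lambda,\ \log q_n,\
V_n\bigr)
\end{equation}
is within $\vep_k^3$ of the corresponding coordinate of
$(-\theta_k,\,s_k^2,\,-\xi_k(\lambda),\,-\vep_k,\,\vep_k^2)$.

The vector \eqref{e:vector} is a continuous function of the first $n$
inter-arrival masses of the second process. The weights $\omega$ for $\sigma$ and
for $\sigma^{(k)}$ agree up to $t_{k+1}$, and both are at most $n^{\alpha-2}$. We
can therefore take $t_{k+1}>n_k$ so large that the same estimate, with
$2\vep_k^3$, holds for $(\tau,\sigma)$, whatever the later choices are.

For the resulting critical pair, $V_{n_k}\sim\vep_k^2\log n_k\to\infty$. Theorem
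\ref{t:critical}, applied along $(n_k)$, gives
\[
\frac{\vep_k-\theta_k}{\vep_k^2}\to-\frac\kappa2,\qquad
\frac{s_k^2}{\vep_k^2}\to\kappa,\qquad
\frac{\lambda\vep_k-\xi_k(\lambda)}{\vep_k^2}\to\frac{\kappa\lambda(\lambda-1)}2 .
\]
Since the sequence $(\vep_k)$ was arbitrary, the theorem follows.
\end{proof}

We turn to the propositions. The first and the third use the following lemma.

\begin{lemma}\label{l:forget}
For $0\leq j\leq N$ and a deterministic set $B\subset[1,2^j]$,
\[
\bigl|\EE\bigl(\Phi(B\cup\tau(j,N])\mid\cF_j\bigr)
-\EE\,\Phi(B\cup\tau(j,N])\bigr|\leq Cg_j .
\]
\end{lemma}

\begin{proof}
Write $\Phi(B\cup\tau(j,N])=\Phi(B)+\sum_{m=0}^{N-j-1}T_m$, where
\[
T_m=\Phi\bigl(B\cup\tau(j+m,N]\bigr)-\Phi\bigl(B\cup\tau(j+m+1,N]\bigr).
\]
The variable $T_m$ is a function of $\tau\cap(2^{j+m},\infty)$, and
$0\leq T_m\leq Ch_{j+m+1}$ by Proposition \ref{p:traps}(i). Therefore
\[
|\EE(T_m\mid\cF_j)-\EE T_m|\leq C2^{-c_0m}g_{j+m+1}.
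\]
For $m=0$ this follows from Proposition \ref{p:traps}(iii), and for $m\geq1$ from
that bound and Theorem \ref{t:mix}. By Potter's bounds,
$g_{j+m+1}\leq C2^{c_0m/2}g_j$. It remains to sum over $m$.
\end{proof}

Applying the lemma at level $k$ to each possible value $B$ of $\tau(-1,i]$, we
obtain, for $-1\leq i<k\leq N$,
\begin{equation}\label{e:hole}
\EE\bigl(\Phi(\tau(-1,i]\cup\tau(k,N])\bigm|\cF_k\bigr)=H_{i,k,N}+O(g_k),
\end{equation}
where $H_{i,k,N}$ is $\cF_i$-measurable.

\begin{proof}[Proof of Proposition \ref{p:mart}]
(i) By Proposition \ref{p:traps}(i) and \eqref{e:hole},
\[
\EE(\Phi_N\mid\cF_j)=H_{j-1,j,N}+O(h_j+g_j).
\]
Subtract the conditional expectation given $\cF_{j-1}$, and use Proposition
\ref{p:traps}(iii).

(ii) For $m\geq m_0$, parts (i) and (ii) of Proposition \ref{p:traps} give
\[
|\Phi_N-\Phi_j-Y_{j+m,N}|\leq C\sum_{l=j+1}^{j+m}h_l+C2^{-c_0m}.
\]
By Lemma \ref{l:forget} at level $j+m$ with $B=\emptyset$,
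$|\EE(Y_{j+m,N}\mid\cF_j)-\EE Y_{j+m,N}|\leq Cg_{j+m}$. (If $j+m>N$, then
$Y_{j+m,N}=0$.) Hence we may take
\[
r_j=\inf_{m\geq m_0}\bigl(C_mg_j+C2^{-c_0m}\bigr).
\]
This sequence is bounded, and it tends to $0$ if $g_j$ does.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:block}]
Put $n=2^i$, $T=2^M$, $J=(n,Tn]$ and $Y=Y_{i,i+M}=\Phi(\tau\cap J)$.

(i) By \eqref{e:annealed}, $q$ is slowly varying and $g(n)\sim nu(n)q_n$. Let
\[
\Sigma_n=\sum_{x\in\tau\cap J}u_\sigma(x).
\]
We claim that
\begin{equation}\label{e:linear}
(Y-q_n\Sigma_n)/g(n)\to0\quad\text{in }L^2 .
\end{equation}
By Proposition \ref{p:traps}, $\|Y\|_3\leq C_Mg(n)$. By the renewal property, the
third moment of the number of points of $\tau\cap J$ is at most
$6(\sum_{k\leq Tn}u_\tau(k))^3$, so $\|q_n\Sigma_n\|_3\leq C_Mg(n)$ as well. It
is therefore enough to prove convergence in probability. Since
$h(\tau\cap J)\leq Y$ and $g(n)\to0$, we may also replace $Y$ by
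$h(\tau\cap J)$.

For $x\in\tau$ and $l\geq0$ let
\begin{equation}\label{e:escape}
e_l(x)=\PP\bigl((x+\sigma)\cap\tau\cap(x,x+l]=\emptyset\bigm|\tau\bigr).
\end{equation}
Given $x\in\tau$, this variable is independent of $\tau\cap[0,x]$ and has mean
$q_l=\PP(\rho_1>l)$. We decompose according to the last visit of $\sigma$ to the
traps, as is done for conditional intersection probabilities in
\cite[proof of Theorem 2.1(iii)]{CS22}:
\begin{equation}\label{e:lastvisit}
h(\tau\cap J)=\sum_{x\in\tau\cap J}u_\sigma(x)\,e_{Tn-x}(x).
\end{equation}

Fix $\delta\in(0,1)$. Since $e_l(x)$ is monotone in $l$,
\[
\EE\sum_{x\in\tau\cap J}u_\sigma(x)\bigl|e_{Tn-x}(x)-e_{\delta n}(x)\bigr|
=\sum_{x\in J}u(x)\,|q_{Tn-x}-q_{\delta n}|=o(g(n)),
\]
by slow variation. Also $\EE|q_n-q_{\delta n}|\Sigma_n=o(g(n))$. So, up to an
error that is $o(g(n))$ in $L^1$, the difference $h(\tau\cap J)-q_n\Sigma_n$
equals
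\[
\sum_{x\in J}u_\sigma(x)\chi_x,\qquad
\chi_x=\one_{\{x\in\tau\}}\bigl(e_{\delta n}(x)-q_{\delta n}\bigr).
\]

If $y>x+\delta n$, then $\EE\chi_x\chi_y=0$ by the renewal property at $y$.
Suppose that $x\leq y\leq x+\delta n$. We bound $e_{\delta n}(x)$ by the
conditional probability that $x+\sigma$ avoids $\tau\cap(x,y)$. With
$w(k)=\PP(\rho_1\geq k,\,k\in\tau)$, the renewal property gives
\[
|\EE\chi_x\chi_y|\leq
2u_\tau(x)\bigl(w(y-x)+q_{\delta n}u_\tau(y-x)\bigr)q_{\delta n}.
\]
We show in \eqref{e:w} below that $w(k)\leq Cq_ku_\tau(k)$. Summing over $y$ and
then over $x$ by Karamata's theorem, we obtain
\[
\limsup_{n\to\infty}g(n)^{-2}\,
\EE\Bigl(\sum_{x\in J}u_\sigma(x)\chi_x\Bigr)^2\leq C_M\delta^\alpha .
\]
Letting $\delta\to0$ proves \eqref{e:linear}.

It remains to compute
\[
\Var\Sigma_n=\sum_{x\in J}u_\sigma(x)u(x)\bigl(1-u_\tau(x)\bigr)
+2\sum_{\substack{x,y\in J\\x<y}}u(x)u_\sigma(y)\bigl(u_\tau(y-x)-u_\tau(y)\bigr).
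\]
The first sum is $o((nu(n))^2)$, because $nu_\tau(n)\to\infty$. Recall that
$u\in\mathrm{RV}_{-1}$, $u_\sigma\in\mathrm{RV}_{-\alpha}$ and
$u_\tau\in\mathrm{RV}_{\alpha-1}$. The pairs with $y-x\leq\delta n$ contribute at
most $C_M\delta^\alpha(nu(n))^2$ for large $n$, and the other pairs form a
Riemann sum. Hence
\[
\frac{\Var\Sigma_n}{(nu(n))^2}\to
2\int_1^T\!\!\int_1^tr^{-1}t^{-\alpha}
\bigl((t-r)^{\alpha-1}-t^{\alpha-1}\bigr)\,dr\,dt .
\]
The substitution $r=xt$ gives the stated formula.

(ii) By the Skorokhod representation, we can realize on a product space copies
$\tau^{n}$ of $\tau$ and $\sigma^{n}$ of $\sigma$ such that
$\tau^{n}/n\to\cR_\alpha$ a.s.\ on the first factor and
$\sigma^{n}/n\to\cR_\beta$ a.s.\ on the second. Let
\[
E_n=\{\tau^n\cap\sigma^n\cap J=\emptyset\},\qquad
E=\{\cR_\alpha\cap\cR_\beta\cap[1,T]=\emptyset\}.
\]
By compactness of $[1,T]$, a.s.\ on $E$ the event $E_n$ occurs for all large
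$n$. On the other hand, \eqref{e:annealed} and \eqref{e:DL} applied to $\rho$
give $\PP(E_n)\to p_\vep(T)=\PP(E)$. Thus $\PP(E_n\triangle E)\to0$.

Integrating over the second factor, we see that
$e^{-\Phi(\tau^n\cap J)}\to W_T$ in $L^1$. Since $0\leq Y\leq CM$ by
\eqref{e:additive} and $g_i\to\vep$, the claims follow.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:fluct}]
Here $\vep\geq0$, so $g_{j+1}/g_j\to1$. Let $m=\lceil M^{1/4}\rceil$, where $M$
is so large that $m\geq m_0$ and $2m<M$. For $k=i+M\leq N$ put
\[
D_i=\EE(X_N\mid\cF_k)-\EE(X_N\mid\cF_i).
\]
The main step is to show that there is $i_0(M)$ such that, for $i\geq i_0(M)$ and
all $N\geq i+M$,
\begin{equation}\label{e:condvar}
\Bigl|\EE(D_i^2\mid\cF_i)^{1/2}-g_i\sqrt{v(M)}\Bigr|\leq CM^{1/4}g_i,
\end{equation}
with $C$ independent of $M$.

Take $i$ so large that $g_j\leq2g_i$ for $i\leq j\leq k$, and let
$Y^\circ=Y_{i+m,k-m}$. Remove the first $m$ and the last $m$ blocks of
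$(2^i,2^k]$ by Proposition \ref{p:traps}(i), and then apply part (ii) of that
proposition. This gives
\[
\Phi_N=\Phi\bigl(\tau(-1,i]\cup\tau(k,N]\bigr)+Y^\circ+O(R),
\]
where
\[
R=\sum_{j=i+1}^{i+m}h_j+\sum_{j=k-m+1}^kh_j+2^{-c_0m}\sum_{j=i+1}^kh_j .
\]
The variable $R$ is $\cF_k$-measurable. By Proposition \ref{p:traps}(iii),
\[
\EE(R^2\mid\cF_i)^{1/2}\leq C(m+M2^{-c_0m})g_i\leq CM^{1/4}g_i .
\]
By \eqref{e:hole}, $\EE(\Phi_N\mid\cF_k)=H_{i,k,N}+Y^\circ+O(R+g_i)$. Taking
conditional standard deviations given $\cF_i$, we get
\[
\EE(D_i^2\mid\cF_i)^{1/2}=\Var(Y^\circ\mid\cF_i)^{1/2}+O(M^{1/4}g_i).
\]

Now apply Theorem \ref{t:mix} to $(Y^\circ-y)^2$ and minimize over real $y$. This
shows that
\[
\Var(Y^\circ\mid\cF_i)=\bigl(1+O(2^{-c_0m})\bigr)\Var Y^\circ .
\]
By Proposition \ref{p:traps}, $\|Y^\circ\|_2\leq CMg_i$ and
$\|Y_{i,k}-Y^\circ\|_2\leq Cmg_i$. Hence
\[
\Var(Y^\circ\mid\cF_i)^{1/2}=(\Var Y_{i,k})^{1/2}+O(M^{1/4}g_i),
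\]
and \eqref{e:condvar} follows from Proposition \ref{p:block}.

Let $\sum'$ denote summation over the multiples $i$ of $M$ with
$i_0(M)\leq i\leq N-M$. By Proposition \ref{p:mart}(i),
\begin{equation}\label{e:rest}
\Bigl|X_N-{\sum}'D_i\Bigr|\leq C_M,\qquad |D_i|\leq CM,\qquad
\EE(|D_i|^3\mid\cF_i)\leq C_Mg_i^3 .
\end{equation}
Since $g_{j+1}/g_j\to1$ and $S_N\to\infty$, we have $\sum'Mg_i^2\sim S_N$. The
$D_i$ are martingale differences. So, by \eqref{e:condvar}, the upper and lower
limits of $(\Var X_N/S_N)^{1/2}$ are both within $CM^{-1/4}$ of
$(v(M)/M)^{1/2}$. Letting $M\to\infty$ shows that the finite limit $v$ exists and
that $\Var X_N/S_N\to v$. We can now rewrite \eqref{e:condvar} as
\begin{equation}\label{e:condvar2}
\bigl|\EE(D_i^2\mid\cF_i)-vMg_i^2\bigr|\leq\delta_MMg_i^2,
\qquad\text{where }\lim_{M\to\infty}\delta_M=0 .
\end{equation}

For real $t$, Taylor's formula, \eqref{e:rest} and \eqref{e:condvar2} give, for
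large $N$,
\[
\Bigl|\EE\bigl(e^{\mathrm itD_i/\sqrt{S_N}}\bigm|\cF_i\bigr)
-e^{-t^2vMg_i^2/(2S_N)}\Bigr|
\leq\Bigl(t^2\delta_M+\frac{C_{M,t}}{\sqrt{S_N}}\Bigr)\frac{Mg_i^2}{S_N}.
\]
Condition successively, starting from the largest $i$, and add up the errors. We
obtain
\[
\limsup_{N\to\infty}
\bigl|\EE e^{\mathrm itX_N/\sqrt{S_N}}-e^{-t^2v/2}\bigr|\leq t^2\delta_M .
\]
Letting $M\to\infty$ proves the central limit theorem.

In the same way, for any $\ell>0$ and $|\lambda|\leq\ell$,
\[
\bigl|\log\EE(e^{\lambda D_i}\mid\cF_i)-\lambda^2vMg_i^2/2\bigr|
\leq\bigl(\lambda^2\delta_M+C_{M,\ell}|\lambda|^3g_i\bigr)Mg_i^2 .
\]
Since $g_i\to\vep$, successive conditioning gives
$e(\lambda)\leq\lambda^2\delta_M+C_{M,\ell}|\lambda|^3\vep$ for every large $M$.
This proves both claims about $e(\lambda)$.

Finally, let $N_k$ be the largest $N$ with $S_N\leq2^k$. By Proposition
\ref{p:mart} and Doob's inequality, $\EE\max_{j\leq N_k}X_j^2\leq C2^k$. By the
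Borel--Cantelli lemma, $2^{-k}\max_{j\leq N_k}|X_j|\to0$ a.s. Hence
$X_N/S_N\to0$ a.s.
\end{proof}

\appendix

\section{Mixing on the logarithmic scale}\label{app:mix}

In this appendix we drop the subscript $\eta$ from $K_\eta$, $\oK_\eta$ and
$u_\eta$. Let
\[
\ell_n=\max\bigl(\eta\cap[0,n]\bigr),\qquad d_n=\min\bigl(\eta\cap(n,\infty)\bigr).
\]
The conditional law of $\eta\cap(n,\infty)$ given $\eta\cap[0,n]$ depends only on
$\ell_n$, and $(\ell_n)$ is a Markov chain. For $n\geq1$ and $0\leq y\leq n$ write
$\PP^y=\PP(\,\cdot\mid\ell_n=y)$. Then
\[
\PP^y(d_n=x)=K(x-y)/\oK(n-y),\qquad x>n .
\]

\begin{proof}[Proof of Theorem \ref{t:mix}]
For $j<0$ the conditioning is trivial, so let $j\geq0$. We first show that
\begin{equation}\label{e:dom}
\PP^y(d_{2n}=z)\leq C\,\PP(d_{2n}=z),\qquad 0\leq y\leq n,\ z>2n .
\end{equation}
We have
\[
\PP^y(d_{2n}=z)=\frac{K(z-y)}{\oK(n-y)}+\sum_{n<x\leq2n}\PP^y(x\in\eta)K(z-x).
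\]
For $0\leq x\leq3n/2$ we have $K(z-x)\asymp K(z)$. The expected number of
renewals in $(n,3n/2]$ under $\PP^y$ is at most $\sum_{k\leq n}u(k)$. By
\eqref{e:ufacts}, the first term and the terms with $x\leq3n/2$ together
contribute at most
\[
Cnu(n)K(z)\leq Cu(n)\sum_{x=0}^nK(z-x).
\]

For $3n/2<x\leq2n$, write
$\PP^y(x\in\eta)=\sum_{n<t\leq x}\PP^y(d_n=t)u(x-t)$. If $t\leq5n/4$, then
$u(x-t)\leq Cu(n)$. If $t>5n/4$, then
$\PP^y(d_n=t)\leq CK(n)/\oK(n)\leq C/n$. By \eqref{e:ufacts}, it follows that
$\PP^y(x\in\eta)\leq Cu(n)$. Altogether, using \eqref{e:ufacts} once more,
\[
\PP^y(d_{2n}=z)\leq Cu(n)\sum_{x=0}^{2n}K(z-x)
\leq C\sum_{x=0}^{2n}u(x)K(z-x)=C\,\PP(d_{2n}=z).
\]
This is \eqref{e:dom}.

Next we check Doeblin's condition for the transition from $\ell_n$ to
$\ell_{4n}$. By the regular variation of $\oK$ and the positivity of $K$,
\[
\PP^y(d_n\leq2n)=1-\frac{\oK(2n-y)}{\oK(n-y)}
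\geq\inf_{k\geq0}\Bigl(1-\frac{\oK(\max(2k,1))}{\oK(k)}\Bigr)>0 .
\]
Hence, for $3n<x\leq4n$,
\begin{equation}\label{e:doeblin}
\PP^y(\ell_{4n}=x)=\PP^y(x\in\eta)\,\oK(4n-x)\geq cu(n)\oK(n)\geq c/n .
\end{equation}

Now let $f$ be as in the theorem, and put $n=2^{j+m-1}$. By \eqref{e:dom} and the
renewal property at $d_{2n}$, the variable $\EE(f\mid\eta\cap[0,n])$ is a
function of $\ell_n$ with values in $[0,C\,\EE f]$. By \eqref{e:doeblin}, passing
from the conditional expectation at time $4t$ to the one at time $t$ multiplies
the oscillation by at most $1-c$. So the oscillation of
$y\mapsto\EE(f\mid\ell_{2^j}=y)$ is at most
$C(1-c)^{\lfloor(m-1)/2\rfloor}\EE f$. Since $\EE f$ is an average of the values
of this function, the theorem follows.
\end{proof}

\section{Estimates for Section \ref{sec:model}}\label{app:traps}

Write $\bar h(A)=1-h(A)$, and abbreviate $K=K_\sigma$ and $\oK=\oK_\sigma$. The
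next lemma says that a block of traps can always be cleared by one long jump, at
a bounded cost. It is a discrete, one-sided analogue of the boundary Harnack
inequality for stable processes in \cite{BKK08}. The averaging over the exit
level is borrowed from that theory.

\begin{lemma}\label{l:jump}
For every finite set $A$ and $n=2^{j-1}$, $j\geq0$,
\[
\bar h(A)\geq c\,\bar h\bigl(A\cap[1,n]\bigr)\,\bar h\bigl(A\cap(2n,\infty)\bigr).
\]
\end{lemma}

\begin{proof}
For integers $y\geq0$ and $z\geq1$ let
\[
\phi(y)=\PP\bigl(y\in\sigma,\ \sigma\cap A\cap[1,y]=\emptyset\bigr),\qquad
b(z)=\PP\bigl((z+\sigma)\cap A=\emptyset\bigr),
\]
and put $G=\sum_{y\leq n}\phi(y)$. Consider the paths that jump from $[0,n]$
directly into $(2n,\infty)$. They give
\begin{equation}\label{e:j1}
\bar h(A)\geq\sum_{y\leq n}\phi(y)\sum_{z>2n}K(z-y)b(z)\geq cG\sum_{z>2n}K(z)b(z).
\end{equation}

The number $G$ is the expected number of steps that $\sigma$ takes until it first
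lands in $A\cup(n,\infty)$. If $\sigma$ avoids $A\cap[1,n]$, then these steps,
each truncated at $n$, add up to at least $n$. By Wald's identity and Karamata's
theorem,
\begin{equation}\label{e:j2}
\bar h\bigl(A\cap[1,n]\bigr)\leq n^{-1}G\,\EE\min(\sigma_1,n)\leq CG\oK(n).
\end{equation}

Let $d_r$ be the first point of $\sigma$ in $(r,\infty)$. For every integer
$r\in[2n,4n)$,
\[
\bar h\bigl(A\cap(2n,\infty)\bigr)\leq\bar h\bigl(A\cap(r,\infty)\bigr)
=\sum_{z>2n}\PP(d_r=z)b(z).
\]
We average over these $2n$ values of $r$. For $z>2n$,
\[
\frac1{2n}\sum_r\PP(d_r=z)\leq\frac1{2n}\sum_{x<\min(z,4n)}
u_\sigma(x)K(z-x)\min(z-x,2n)\leq C\frac{K(z)}{\oK(n)} .
\]
To see the last inequality for $z>8n$, use $K(z-x)\leq CK(z)$ and
\eqref{e:ufacts}. For $z\leq8n$, use $kK(k)\leq C\oK(k-1)$ and the identity
$\sum_{x<z}u_\sigma(x)\oK(z-1-x)=1$. These bound the middle expression by $C/n$,
which is at most $CK(z)/\oK(n)$. We conclude that
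\begin{equation}\label{e:j3}
\bar h\bigl(A\cap(2n,\infty)\bigr)\leq\frac C{\oK(n)}\sum_{z>2n}K(z)b(z).
\end{equation}
Multiply \eqref{e:j2} by \eqref{e:j3} and compare with \eqref{e:j1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:traps}]
(i) The lower bound is clear. By Theorem \ref{t:mix} with $m=1$ and Lemma
\ref{l:jump},
\begin{equation}\label{e:crude}
\bar h(A\setminus I_j)\leq
C\,\bar h\bigl(A\cap[1,2^{j-1}]\bigr)\,\bar h\bigl(A\cap(2^j,\infty)\bigr)
\leq C\,\bar h(A).
\end{equation}
Let $A_-=A\cap[1,2^{j-2}]$ and $A_+=A\cap(2^{j+1},\infty)$. Applying Theorem
\ref{t:mix} twice,
\begin{align*}
\bar h(A\setminus I_j)-\bar h(A)
&\leq\PP\bigl(\sigma\text{ hits }A\cap I_j\text{ and avoids }A_-\cup A_+\bigr)\\
&\leq C\,h(A\cap I_j)\,\bar h(A_-)\,\bar h(A_+).
\end{align*}
By Lemma \ref{l:jump}, $\bar h(A_-)\bar h(A_+)\leq C\bar h(A_-\cup A_+)$. The set
$A_-\cup A_+$ is obtained from $A$ by removing at most three blocks, so
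$\bar h(A_-\cup A_+)\leq C\bar h(A)$ by \eqref{e:crude}. Thus
\[
\bar h(A\setminus I_j)/\bar h(A)\leq1+Ch(A\cap I_j),
\]
and we take logarithms.

(ii) Let $E$ and $E'$ be the events that $\sigma$ avoids $A$ and $A'$
respectively. Let $F$ be any event determined by
$\sigma\cap(2^{i+m},2^{k-m}]$. Two applications of Theorem \ref{t:mix} give
\[
\PP(E\cap F\cap E')=\bigl(1+O(2^{-c_0m})\bigr)\PP(E)\PP(F)\PP(E').
\]
Dividing by the same relation for the sure event, we get, for large $m$,
\[
\PP(F\mid E\cap E')=\bigl(1+O(2^{-c_0m})\bigr)\PP(F).
\]
Use this both for $F=\{\sigma\cap B=\emptyset\}$ and for its complement. It
follows that
\[
\Bigl|\frac{\bar h(A\cup B\cup A')}{\bar h(A\cup A')}-\bar h(B)\Bigr|
\leq C2^{-c_0m}\min\bigl(h(B),\bar h(B)\bigr)\leq2C2^{-c_0m}h(B)\bar h(B).
\]
Divide by $\bar h(B)$ and take logarithms, with $m_0$ large enough.

(iii) If $\vep>0$, then $h_j\leq1\leq Cg_j$. Let $\vep\leq0$, so that $q$ is
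slowly varying. Recall that $w(k)=\PP(\rho_1\geq k,\,k\in\tau)$; in particular,
$w(0)=1$. If $2^{l+1}<k\leq2^{l+2}$ with $l\geq0$, then Theorem \ref{t:mix} for
$\tau$ gives $w(k)\leq\EE(Q_{2^l}\one_{\{k\in\tau\}})\leq Cq_{2^l}u_\tau(k)$.
Hence
\begin{equation}\label{e:w}
w(k)\leq Cq_ku_\tau(k),\qquad k\geq0 .
\end{equation}

By Jensen's inequality it is enough to treat $p=2,3$. We follow the usual
computation of moments of occupation times. Put $n=2^j$. In the notation
\eqref{e:escape}, the decomposition at the last visit gives
\[
h_j=\sum_{x\in\tau\cap I_j}u_\sigma(x)e_{n-x}(x)
\leq Cu_\sigma(n)\sum_{x\in\tau\cap I_j}e_{n-x}(x).
\]
Expand the $p$-th power and order the points as $x_1\leq\cdots\leq x_p$. For
$l<p$, bound $e_{n-x_l}(x_l)$ by the conditional probability that $x_l+\sigma$
avoids $\tau\cap(x_l,x_{l+1})$. The renewal property then yields
\[
\EE(h_j^p\mid\cF_{j-1})\leq Cu_\sigma(n)^p
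\sum_{\substack{x_1\leq\cdots\leq x_p\\ \text{in }I_j}}
\PP(x_1\in\tau\mid\cF_{j-1})\Bigl(\prod_{l=1}^{p-1}w(x_{l+1}-x_l)\Bigr)q_{n-x_p}.
\]

By \eqref{e:w} and Karamata's theorem,
\[
\sum_{k\leq n}w(k)\leq Cnu_\tau(n)q_n,\qquad
\max_{t\leq n}\sum_{k\leq t}w(k)q_{t-k}\leq Cnu_\tau(n)q_n^2 .
\]
For the second bound, split the sum at $t/2$ to obtain $Ctu_\tau(t)q_t^2$ for
$t\geq1$, and note that this sequence is regularly varying with exponent
$\alpha>0$. Finally,
\[
\sum_{x\in I_j}\PP(x\in\tau\mid\cF_{j-1})\leq\sum_{k\leq n}u_\tau(k)
\leq Cnu_\tau(n).
\]
Summing over $x_p,\ldots,x_1$ in turn and using \eqref{e:annealed}, we obtain
\[
\EE(h_j^p\mid\cF_{j-1})\leq C\bigl(nu_\sigma(n)u_\tau(n)q_n\bigr)^p\leq Cg_j^p .
\qedhere
\]
\end{proof}

\end{document}
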